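\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\HP}{{\bf HP}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Oc}{\Omega^{Spin^c}}
\newcommand{\half}{[\tfrac12]}

\begin{document}
\begin{center}
{\Large \bf The Yamabe invariant of simply connected manifolds\\[2mm]
via spin$^c$ cobordism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{abstract}
We give a new proof of Petean's theorem that a closed simply connected
manifold of dimension at least five has non-negative Yamabe invariant.
The proof does not use Stolz's theorem on positive scalar curvature,
Joyce's manifolds with holonomy $Spin(7)$, or Yau's Ricci-flat metrics.
Instead, we remove a submanifold of codimension two from a spin$^c$
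cobordism and collapse the new boundary by an explicit family of metrics.
\end{abstract}

\section{Introduction}

How much negative scalar curvature can the topology of a manifold force?
For surfaces the Gauss--Bonnet formula gives the answer. For a closed
manifold $M$ of dimension $n\geq 3$ the question is measured by the
{\it Yamabe invariant} \cite{Kobayashi, Schoen},
$$Y(M)=\sup_{\cal C}\ \inf_{g\in{\cal C}}\
\frac{\int_M s_g\ dvol_g}{Vol_g(M)^{(n-2)/n}},$$
where $s_g$ is the scalar curvature and ${\cal C}$ runs over the
conformal classes on $M$. The invariant is positive exactly when $M$
has a metric of positive scalar curvature. The formula for $s_g$ under a
conformal change and H\"older's inequality give, for every metric $g$,
\begin{equation}\label{holder}
Y(M)\geq -\Big(\int_M (s_g^-)^{n/2}\ dvol_g\Big)^{2/n},
\qquad s_g^-=\max(-s_g,0).
\end{equation}

LeBrun \cite{LeBrun} showed that many simply connected four-manifolds
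have negative invariant. Petean \cite{Petean} proved that this does not
happen in higher dimensions:

\begin{theorem}
If $M$ is a closed simply connected smooth manifold of dimension
$n\geq 5$, then $Y(M)\geq 0$.
\end{theorem}

An equivalent form is the following (see \cite[Section 3]{BR}).

\begin{corollary}
On such a manifold, $\int_M|s_g|^{n/2}\,dvol_g$ takes arbitrarily small
values.
\end{corollary}

Standard surgery arguments \cite{GL, PY} reduce Theorem 1 to finding a
manifold with $Y\geq 0$ in each spin cobordism class, and we keep this
reduction. Petean finds these manifolds with three deep theorems.
Stolz's solution of the Gromov--Lawson conjecture \cite{Stolz} takes
care of the kernel of the $\alpha$-invariant, and the Ricci-flat
metrics of Yau \cite{Yau} and Joyce \cite{Joyce} account for the
quotient. We know of no earlier proof that avoids this route.

The purpose of this note is to dispense with all three theorems. The
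idea is that {\it a spin$^c$ cobordism is good enough}. A spin$^c$
manifold is spin away from a submanifold of codimension two. Deleting a
tubular neighbourhood of this submanifold creates a new piece of
boundary which is a circle bundle, and circle bundles collapse. So we
only need generators of the spin$^c$ cobordism groups with some
circular symmetry. These are much easier to find than spin generators:
up to torsion, products with complex projective spaces and Milnor
hypersurfaces suffice. The torsion is detected by mod 2 homology, and a
short computation shows that it comes from $\HP^2$-bundles.

All metrics in this construction are elementary, and the
$\alpha$-invariant plays no role. The deepest topological input is the
Anderson--Brown--Peterson splitting, on which Stolz's theorem also
rests. The text is longer than \cite{Petean} because it contains the
full argument that replaces the three theorems.

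Several ideas are borrowed. The use of $\HP^2$-bundles, and the study of
their transfer map in mod 2 homology, are due to Stolz \cite{Stolz}.
Lemma 1 is a variant of his computation, but we need none of his
analysis of the Adams spectral sequence. Related transfer maps in
spin$^c$ cobordism appear in \cite{BR2, Granath}. Lemma 2 is a version
of a theorem of Paternain and Petean \cite{PP} on the
${\cal F}$-structures of Cheeger and Gromov \cite{CG}, and we prove it
by Cheeger's deformation \cite{Cheeger}. Cutting along a characteristic
submanifold is a classical device; see \cite{FK}, and \cite{Takeda} for
a recent treatment.

\section{The Spin$^c$ Cobordism Ring}

In this section we find generators for the groups $\Oc_n$. A spin$^c$
manifold comes with a complex line bundle $L$ such that
$c_1(L)\equiv w_2$ mod 2. A trivialization of $L$ turns the spin$^c$
structure into a spin structure.

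Let $H_{i,j}\subset\CP^i\times\CP^j$ be the Milnor hypersurface
$\sum_{k\leq\min(i,j)}x_ky_k=0$. Let ${\cal F}$ be the following list
of spin$^c$ manifolds:
\begin{itemize}
\item $\CP^m$, $m\geq1$, with $L={\cal O}(1)$ for $m$ even and
$L={\cal O}(2)$ for $m$ odd;
\item $H_{i,j}$, with $i,j\geq 2$ and $i$ even, with $L={\cal O}(0,1)$
for $j$ odd and $L$ trivial for $j$ even.
\end{itemize}

Homology and cohomology have $\Z_2$ coefficients, ${\cal A}$ is the
Steenrod algebra, and $s_d$ is the characteristic class given by the
$d$-th power sum. Write $E=MSpin^c$. We use four classical facts.
References for the first three are \cite[Chapters VI, VII, IX, XI]{Stong};
see also the summary in \cite{AS}.

\medskip\noindent
{\bf (A)} The groups $\Oc_n$ are finitely generated, and
$\Oc_*\half\cong\Omega^{SO}_*(\CP^\infty)\half$ as rings, the map to
$\CP^\infty$ being the one that classifies $L$. The ring
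$\Omega^{SO}_*\half$ is generated by the $\CP^{2k}$ and the $H_{i,j}$
with $i,j\geq2$ and $i+j$ odd (Milnor).

\medskip\noindent
{\bf (B)} (Anderson--Brown--Peterson \cite{ABP}.) Localized at 2,
$$E\simeq Z\vee\bigvee_J\Sigma^{4|J|}ku .$$
Here $J$ runs over all partitions, including the empty one, and $Z$ is
a wedge of suspensions of $H\Z_2$. The components in the copies of $ku$
are $K$-theory characteristic numbers, so that modulo torsion
multiplication by $[\CP^1]$ is multiplication by the Bott element. The
ring $H_*ku$ is polynomial on generators of degrees $2$, $6$ and
$2^j-1$, $j\geq3$.

\medskip\noindent
{\bf (C)} The ring $H_*MO$ is polynomial on any classes $y_d\in H_dMO$,
$d\geq 1$, with $s_d(y_d)\neq0$. The ring $H_*E$ injects into it, and
has the Poincar\'e series of a polynomial ring with one generator in
each degree $d\geq2$ not of the form $2^j+1$. The image of $H_*MU$ in
$H_*MO$ is the subring of squares, and it lies in $H_*E$. The class of
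a complex manifold of complex dimension $d$ is $y^2$, where $s_d(y)$ is
the Chern number $s_d$ mod 2. This number is $d+1$ for $\CP^d$ and
$-\binom{i+j}{i}$ for $H_{i,j}$.

\medskip\noindent
{\bf (D)} The algebra ${\cal A}$ is injective as a graded module over
itself \cite{AM, MP}. For a bounded below spectrum $T$ of finite type,
the map $[H\Z_2,T]_*\to{\rm Hom}_{\cal A}(H^*T,{\cal A})$ is bijective
\cite{Margolis}. Consequently, a map $T\to Z$ which is injective in
cohomology has a right homotopy inverse.

\medskip

Let $G\cong(\Z_2)^4$ be the group of isometries of $\HP^2$ generated by
the matrices ${\rm diag}(\pm1,\pm1,\pm1)$ and by left multiplication by
the quaternions ${\bf i}$ and ${\bf j}$. Let
$\pi:EG\times_G\HP^2\to BG$ be the associated bundle, $\tau$ its
tangent bundle along the fibres, and $\pi_!$ integration over the
fibre. Write $\ell(d)$ for the number of ones in the binary expansion
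of $d$.

\begin{lemma}
The bundle $\tau$ is spin. If $\ell(d)\geq3$, then $s_d(\tau)\neq0$. If
in addition $d+1$ is not a power of two, then $\pi_!s_d(\tau)\neq0$.
\end{lemma}

Proof: The fixed points of $G$ are the three coordinate points. We have
$H^*BG=\Z_2[a,b,u,v]$, where $V=\{0,a,b,a+b\}$ is the set of weights of
conjugation on the quaternions, and $u$, $v$, $w=u+v$ are the products
of two of the three signs. The tangent weights at the first fixed point
are $u+V$ and $v+V$. At the other two they are $u+V$, $w+V$ and $v+V$,
$w+V$.

The total Stiefel--Whitney class at a fixed point is congruent to
$\prod_{c\in V}(1+c)^2$ modulo terms of degree at least four. So
$w_1=w_2=0$ there. Since $\HP^2$ is 3-connected, $\tau$ is spin.

Put
$$q(t)=\prod_{c\in V}(t+c),\qquad
S(t)=\sum_{c\in V}(t+c)^d=\sum_k\binom dk p_k\,t^{d-k},$$
where $p_k=\sum_{c\in V}c^k$. The polynomial $q$ is additive in $t$,
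and $p_k\neq0$ exactly when $\ell(k)\geq2$. Suppose $\ell(d)\geq 3$. By
Lucas' theorem, $S$ has degree $d-k_0$ in $t$, where $k_0$ is the sum
of the two lowest binary terms of $d$. This degree is a positive
multiple of four. Hence $s_d(\tau)$ restricts to $S(u)+S(v)\neq0$ at
the first fixed point.

The localization formula \cite[III.3]{tomDieck} and the additivity of
$q$ give
\begin{align*}
\pi_!s_d(\tau)&=\frac{S(u)+S(v)}{q(u)q(v)}+\frac{S(u)+S(w)}{q(u)q(w)}
+\frac{S(v)+S(w)}{q(v)q(w)}\\
&=\frac{(Sq)(u)+(Sq)(v)+(Sq)(u+v)}{q(u)q(v)q(w)},
\end{align*}
where $Sq$ is the product of $S$ and $q$. If the numerator vanishes,
then this product is an additive polynomial, so its degree $d-k_0+4$ is
a power $2^j$. Then $d-k_0=4+8+\dots+2^{j-1}$, which forces $k_0=3$ and
$d=2^j-1$.

\QED

If $B$ is a closed spin$^c$ manifold with a map to $BG$, the total
space of the induced $\HP^2$-bundle is therefore spin$^c$, with $L$
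pulled back from $B$. We call it a {\it $G$-bundle}.

\begin{theorem}
For $n>0$, the group $\Oc_n$ is generated by $G$-bundles and by
products $F\times B$, with $F\in{\cal F}$ and $B$ a closed spin$^c$
manifold.
\end{theorem}

Proof: Let $\Gamma_n$ be the subgroup they generate. We show that
$\Oc_n/\Gamma_n$ vanishes after inverting 2 (Step 1) and is divisible
by 2 (Steps 2 and 3). A finitely generated abelian group with both
properties is zero.

\medskip
{\it Step 1: inverting 2.} We show by induction on $n$ that the ideal
generated by ${\cal F}$ in $\Oc_*\half$ contains everything of degree
$n$. By induction it contains the decomposable elements. By (A) it maps
onto $\Omega_n^{SO}\half$, so it is enough to treat the kernel of this
map. The kernel is the free $\Omega^{SO}_*\half$-module on the classes
$$\beta_m=[\CP^m,{\cal O}(1)]-[\CP^m,{\cal O}],\qquad m\geq1.$$
Thus we may assume $n=2m$, and each $x$ of degree $n$ in the kernel is
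congruent to $c_1(L)^m[x]\cdot\beta_m$ modulo decomposables. If $m$ is
odd, $x=[\CP^m,{\cal O}(2)]$ lies in the kernel and has
$c_1(L)^m[x]=2^m$. If $m$ is even, the decomposable classes
$x=\beta_i\beta_{m-i}$, $0<i<m$, have $c_1(L)^m[x]=\binom mi$, and the
greatest common divisor of these numbers is 1 or 2. In both cases
$\beta_m$ belongs to the ideal.

\medskip
{\it Step 2: modulo torsion.} By (B), the quotient of $\Oc_n$ by
torsion, multiples of 2 and multiples of $[\CP^1]$ has dimension equal
to the number of partitions of $n/4$. (It is zero if $4\nmid n$.) The
Pontryagin numbers mod 2 are defined on this quotient. On the products
$\CP^{2k_1}\times\dots\times\CP^{2k_r}$ the Pontryagin numbers $s_J$
form a triangular matrix with odd diagonal entries $\prod(2k_i+1)$
\cite[\S16]{MS}. So these products are a basis of the quotient. It
remains to show that $\Gamma_n$ contains the 2-primary torsion.

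\medskip
{\it Step 3: the torsion.} The Pontryagin--Thom construction along the
fibres of $\pi$ gives a map $\theta:\Sigma^8BG_+\to E$, which satisfies
$s_d(\theta_*z)=\langle\pi_!s_d(\tau),z\rangle$ for $z\in H_{d-8}BG$.
Together with the classes $[F]$ and the product of $E$, it defines
$$f:\ T=E\wedge\Big(\Sigma^8BG_+\vee\bigvee_{F\in{\cal F}}S^{\dim F}\Big)
\longrightarrow E.$$
The image of $f$ in $\pi_nE=\Oc_n$ is $\Gamma_n$. Its image in $H_*E$
is the ideal $I$ generated by the image of $\theta_*$ and the classes
of the $F$.

Choose polynomial generators $y_d$ of $H_*MO$ as follows.
\begin{itemize}
\item If $\ell(d)\geq3$, Lemma 1 allows us to take $y_d\in H_*E$, and
even $y_d\in I$ unless $d+1$ is a power of two.
\item If $\ell(d)\leq2$, then $y_d^2\in H_*E$ by (C). Unless $d$ is 1
or 3, we can arrange that $y_d^2\in I$: let it be the class of $\CP^d$
when $d$ is even, and of $H_{2,d-1}$ when $d=2^j+1$ with $j\geq2$.
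\end{itemize}
The $y_d$ of the first kind and the $y_d^2$ of the second generate a
polynomial subring of $H_*E$, with one generator in each degree other
than $1$ and the numbers $2^j+1$, $j\geq 1$. By (C) this subring is all
of $H_*E$. Hence $H_*E/I$ is generated by
$y_1^2,y_3^2,y_7,y_{15},\dots$, and in each degree it is no larger than
$H_*ku$.

The dual of $H_*E/I$ is the kernel of $f^*$. This kernel contains the
Thom class $U$, because $H^0T=0$. So it contains ${\cal A}U$, which is
the summand $H^*ku$ of $H^*E$ given by the empty partition in (B).
Comparing dimensions, the kernel equals this summand. It follows that
the composite $T\to E\to Z$ is injective in cohomology, and by (D) it
has a right inverse. Therefore every element of $\pi_nZ$ is the
projection of an element of $\Gamma_n$ killed by 2. By (B), the
2-primary torsion of $\Oc_n$ projects isomorphically onto $\pi_nZ$, so
it lies in $\Gamma_n$.

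\QED

\section{The Spin Cobordism Ring}

We now use Theorem 2 to represent every spin cobordism class by a
manifold that collapses. The vector fields below are allowed to be
defined only up to sign; all conditions on them are local and do not
depend on the sign.

A {\it Killing structure} on a closed manifold $X$ consists of a metric
$g$ and finitely many triples $(U_i,K_i,\rho_i)$ such that:
\begin{itemize}
\item $K_i$ is a Killing field on the open set $U_i$, and it does not
vanish identically on any non-empty open subset;
\item $\rho_i\geq0$ is a smooth function with compact support in $U_i$,
and $\sum\rho_i>0$ everywhere;
\item $[K_i,K_j]=0$ on $U_i\cap U_j$, and $K_i\rho_j=0$ on $U_i$, for
all $i$ and $j$.
\end{itemize}

\begin{lemma}
If a closed connected manifold $X$ of dimension $n\geq3$ has a Killing
structure, then $Y(X)\geq0$.
\end{lemma}

Proof: For $t\geq1$ define a metric $g_t$ by its dual,
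$$g_t^{-1}=g^{-1}+t^2\sum_i\rho_i^{4n}\,K_i\otimes K_i .$$
We will show that, with constants $C$ independent of $t$,
\begin{equation}\label{est}
Vol_{g_t}(X)\leq Ct^{-1},\qquad \sec_{g_t}\geq-Ct^{1/n}.
\end{equation}
Then $\int(s_{g_t}^-)^{n/2}dvol_{g_t}\leq Ct^{-1/2}$, and the lemma
follows from (\ref{holder}).

For some $c>0$ the compact sets $\{\rho_i\geq c\}$ cover $X$. On the
$i$-th set, $dvol_{g_t}\leq(tc^{2n}|K_i|)^{-1}dvol_g$. In normal
coordinates at one of its zeros, $K_i$ is a non-zero skew-symmetric
linear field, which has rank at least two. So $1/|K_i|$ is locally
integrable, and the volume estimate follows.

By continuity, it suffices to estimate the curvature on small open sets
$\Omega$ on which each $\rho_i$ is either positive or identically zero.
Discard the indices of the second kind, and suppose $k$ remain. On
$\Omega\times{\bf R}^k$ consider
$$\hat g=g+\sum_i f_i^2\,d\theta_i^2,\qquad f_i=(t\rho_i^{2n})^{-1}.$$
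The fields $\partial_{\theta_i}-K_i$ are independent commuting Killing
fields of $\hat g$. Identify their local quotient with the slice
$\theta=0$. The projection sends $\partial_{\theta_i}$ to $K_i$, so the
quotient metric is $g_t$. By O'Neill's formula, we only need to bound
from below the curvature of $\hat g$ on horizontal planes.

Put $e_i=\partial_{\theta_i}/f_i$, and let $u+\sum a_ie_i$ and
$v+\sum b_ie_i$ be orthonormal horizontal vectors, with $u,v$ tangent
to $\Omega$. The curvature of the plane they span is
\begin{multline*}
R_g(u,v,v,u)-\sum_i\frac{\nabla^2f_i}{f_i}(a_iv-b_iu,\,a_iv-b_iu)\\
-\sum_{i<j}(a_ib_j-a_jb_i)^2\,\frac{g(\nabla f_i,\nabla f_j)}{f_if_j}.
\end{multline*}
We have $|\nabla f_i|/f_i\leq C\rho_i^{-1}$ and
$|\nabla^2f_i|/f_i\leq C\rho_i^{-2}$. Horizontality means
$a_if_i=g(u,K_i)$, so $|a_i|\leq Ct\rho_i^{2n}$. Since also
$|a_i|\leq1$,
$$|a_i|\leq|a_i|^{1/(2n)}\leq Ct^{1/(2n)}\rho_i,$$
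and the same holds for $b_i$. Finally
$(a_ib_j-a_jb_i)^2\leq2|a_ib_j|+2|a_jb_i|$. The powers of the $\rho_i$
cancel, and every term is bounded by $Ct^{1/n}$.

\QED

Call a closed spin$^c$ manifold {\it admissible} if it has a Killing
structure and a section of $L$, transverse to zero, such that every
$K_i$ is tangent to the zero set. This property is preserved by
disjoint unions and by passing to the opposite spin$^c$ structure.

\begin{lemma}
The generators in Theorem 2 are admissible.
\end{lemma}

Proof: On a $G$-bundle take a locally product metric and a transverse
section pulled back from the base. The group $G$ preserves, up to sign,
the generator $K$ of the circle action
${\rm diag}(e^{{\bf i}\theta},1,1)$ on $\HP^2$. So $K$ defines a
Killing field along the fibres, and this single field with $\rho=1$ is
the required structure.

Each $F\in{\cal F}$ has a non-trivial circle action and a transverse
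section $\sigma_F$ of $L$ whose zero set $D_F$ is invariant. On
$\CP^m$, rotate the first two coordinates by $SO(2)$, and take
$\sigma_F=z_m$ for $m$ even and $\sigma_F=\sum z_k^2$ for $m$ odd. On
$H_{i,j}$, multiply $(x_0,y_0)$ by $(\lambda,\lambda^{-1})$, and take
$\sigma_F=y_j$ for $j$ odd and $\sigma_F=1$ for $j$ even. Let $K_1$ be
the generator of the action.

Now consider $F\times B$. Choose a transverse section $\sigma_B$ on
$B$, with zero set $D_B$. The section $\sigma_F\otimes\sigma_B$ is
transverse except along $\Delta=D_F\times D_B$, where we will smooth
its zero set.

Identify neighbourhoods of $D_F$ and $D_B$ with the discs of radius 3
in their normal bundles $\nu_F$ and $\nu_B$, equivariantly in the case
of $F$. A line bundle is determined by the cooriented zero set of a
transverse section. So we may assume that over these neighbourhoods the
line bundles are the pull-backs of $\nu_F$ and $\nu_B$, and that the
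sections are the tautological ones, $z$ and $w$. Let $R_F$ and $R_B$
generate the rotations of the normal discs. Note that $K_1$ commutes
with $R_F$. By averaging, choose a product metric on $F\times B$ which
is invariant under $K_1$ everywhere, under $R_F$ where $|z|\leq2$, and
under $R_B$ where $|w|\leq2$.

Let $h=|z|^2+|w|^2$. Let $\chi(h)$ be a cut-off function equal to 1 for
$h\leq1/2$ and to 0 for $h\geq1$, and let $\xi$ be a transverse section
of $\nu_F\otimes\nu_B$ over $\Delta$. On $\{h\leq1\}$ replace
$\sigma_F\otimes\sigma_B=z\otimes w$ by
$$\sigma=z\otimes w-\epsilon\,\chi(h)\,\xi .$$
For small $\epsilon>0$ this section is transverse. Along $\Delta$ this
follows from the transversality of $\xi$. Elsewhere it holds because
$(z,w)\mapsto z\otimes w$ is a submersion away from the origin, and
$\chi$ is constant near the origin.

On the complement $U_1$ of $\{h\leq1\}$ the zero set is unchanged, so
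$K_1$ is tangent to it. On $U_2=\{h<4\}$ the field $K_2=R_F-R_B$
preserves $z\otimes w$, $h$ and the projection to $\Delta$, so it is
tangent to the zero set too. The two fields commute and preserve $h$.
A partition of unity $\rho_1,\rho_2$ depending only on $h$ completes
the structure.

\QED

\begin{theorem}
Every closed spin manifold $M$ of dimension $n\geq3$ is spin cobordant
to a manifold $X$ with a Killing structure. In particular, every
component of $X$ has non-negative Yamabe invariant.
\end{theorem}

Proof: Regard $M$ as a spin$^c$ manifold with trivialized $L$. By
Theorem 2 and Lemma 3 there is a spin$^c$ cobordism $W$ from $M$ to an
admissible manifold $P$. Let $D\subset P$ be the zero set of the given
section. Extend that section, and the section 1 on $M$, to a transverse
section of $L$ over $W$. Its zero set $\Sigma$ has codimension two,
misses $M$, and has boundary $D$.

Remove from $W$ an open tubular neighbourhood of $\Sigma$. On what
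remains $L$ is trivialized, so after rounding the corner we have a spin
cobordism from $M$ to a closed manifold $X$. This $X$ is the union of
$P$ minus a tube around $D$ and the normal circle bundle $S$ of
$\Sigma$. The rotation of the circles is a vector field $K_0$ on $S$.
We will add it to the Killing structure $(g,U_i,K_i,\rho_i)$,
$i\geq1$, of $P$.

After rescaling $g$, the normal exponential map of $D$ embeds the
closed discs of radius 5, and every disc that meets the support of
$\rho_i$ lies in $U_i$. Remove from $U_i$ the discs which it does not
contain entirely; their union is closed. Then $U_i$ meets the tube in a
union of discs. Let $r$ be the radial coordinate, and write $K_0$ also
for the rotation of the discs.

Since $K_i$ is Killing and tangent to $D$, its local flow takes normal
discs to normal discs by orientation preserving linear isometries.
Hence $K_ir=0$ and $[K_i,K_0]=0$. The averages of $g$ and of the
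$\rho_j$ under rotation are therefore still invariant under every
$K_i$, and the average of $\rho_j$ is still supported in $U_j$.
Interpolating by a function of $r$, we may assume that $g$ and the
$\rho_j$ are invariant under $K_0$ on $\{r\leq4\}$.

Now $X$ is obtained from $P\setminus D$ and the interior $U_0$ of $S$
by identifying the cylinder $\{0<r<4\}$ with an open collar of $S$,
compatibly with $K_0$, with $r$ decreasing towards the inside of $S$.
Keep $g$ on the part of $P$ outside $\{r<1\}$, and extend it over the
rest of $U_0$ as a $K_0$-invariant metric. Let $\psi(r)$ be a cut-off
function equal to 0 for $r\leq2$ and to 1 for $r\geq3$. Extend it by 0
over the rest of $S$ and by 1 over the rest of $P$. Then the triples
$$(U_0,\ K_0,\ 1-\psi)\qquad\mbox{and}\qquad
(U_i\setminus\{r\leq1\},\ K_i,\ \psi\rho_i),\quad i\geq1,$$
form a Killing structure on $X$. The last assertion follows from
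Lemma 2.

\QED

\section{Proof of Theorem 1 and final remarks}

The passage from Theorem 3 to Theorem 1 is the same as in
\cite{Petean}. It uses the following standard results on surgery (see
\cite[Section 2]{BR} for a convenient account).

\begin{theorem}
Let $M$ and $X$ be non-empty closed manifolds of dimension $n\geq5$,
with $M$ connected.

(i) {\rm \cite{GL}} If $M$ is simply connected and not spin, it has a
metric of positive scalar curvature.

(ii) {\rm \cite{GL}} If $M$ is simply connected, spin, and spin
cobordant to $X$, then $M$ arises from $X$ by surgeries of codimension
at least three.

(iii) {\rm \cite{GL, Kobayashi, PY, SY}} If $M$ arises from $X$ by such
surgeries and every component of $X$ has $Y\geq0$, then $Y(M)\geq0$.
\end{theorem}

Proof of Theorem 1: If $M$ is not spin, then $Y(M)>0$ by (i). If $M$ is
spin, take $X$ from Theorem 3, replacing it by $S^n$ if it is empty.
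Then (ii) and (iii) give $Y(M)\geq0$.

\QED

\noindent
{\it Remark}: Dimension four shows how the Ricci-flat manifolds are
avoided. The group $\Oc_4$ is detected by $c_1(L)^2$ and the signature.
These numbers are $(1,1)$ for $\CP^2$ and $(8,0)$ for
$\CP^1\times\CP^1$, so
$$[K3]=2\,[\CP^1\times\CP^1]-16\,[\CP^2].$$
The proof of Theorem 3 turns this relation into a spin manifold of
signature $-16$ with a Killing structure. In the same way it produces
one of dimension eight with $\hat A$-genus one, which takes the place
of Joyce's manifold.

\vspace{.3cm}

\noindent
{\it Remark}: The estimates (\ref{est}) control the sectional
curvature. The metrics $t^{1/n}g_t$ have sectional curvature bounded
below and volume tending to zero. So every spin cobordism class of
dimension at least three contains a manifold which collapses with
sectional curvature bounded below. Only the bound on the scalar
curvature is carried over to $M$ by the surgery theorem.

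\end{document}
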